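\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\AG}{\mathcal{A}_{\Gamma}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Dolbeault cohomology of solvmanifolds]
{Dolbeault cohomology of solvmanifolds with arbitrary invariant complex
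structures and local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=\Gamma\backslash G$ be a solvmanifold with any left-invariant complex
structure, and let $E_{\rho}$ be the flat bundle of any representation $\rho$
of $G$. We show that $H^{p,q}(M,E_{\rho})$ is computed by invariant forms
multiplied by characters of $G$, unless an explicit polytope in $\g^{*}$
contains a linear form which is ``resonant'' for the lattice. This gives a
finite dimensional complex computing the cohomology. The result contains
Kasuya's isomorphisms for complex parallelizable solvmanifolds and the theorem
of Hasegawa, Sillari and Tomassini for nilmanifolds. It applies to every complex
structure and every lattice when $G$ is almost abelian or has only imaginary
roots. We also show that the statement without the resonance condition is false:
with trivial coefficients it holds in complex dimension two and fails in complex
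dimension three.
\end{abstract}

\maketitle

\section{Background and Main results}
\subsection{Background}
Throughout, $G$ is a simply connected solvable Lie group with Lie algebra $\g$,
$N$ is its nilradical, $\Gamma$ is a lattice in $G$, and $M=\Gamma\backslash G$.
A finite dimensional complex representation $\rho:G\to GL(V_{\rho})$ defines a
flat bundle $E_{\rho}$ over $M$. Invariant forms compute the de Rham cohomology
of nilmanifolds \cite{Nom} and the Dolbeault cohomology of complex parallelizable
nilmanifolds \cite{Sak}. Both statements fail for solvmanifolds, and Kasuya
showed that characters of $G$ supply the missing classes.

\begin{theorem}[due to {\cite[Theorems 1.3 and 1.4]{Kas}}]\label{kasuya}
Assume that $\rho$ is unipotent on $N$.
\begin{enumerate}
\item With $\alpha$ running over the characters of $G/N$, and $E_{\alpha}$ over
the isomorphism classes of the resulting flat line bundles,
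\[
\bigoplus_{\alpha}H^{*}(\g,V_{\alpha}\otimes V_{\rho})\cong
\bigoplus_{E_{\alpha}}H^{*}(M,E_{\alpha}\otimes E_{\rho}).
\]
\item Let $G$ be a complex Lie group and $\rho$ holomorphic. With $\alpha$
running over the holomorphic characters of $G/N$, and $E_{\bar\alpha}$ over the
holomorphic isomorphism classes, the cohomology of the complex Lie algebra $\g$
satisfies
\[
\bigoplus_{\alpha}H^{*}(\g,V_{\alpha}\otimes V_{\rho})\cong
\bigoplus_{E_{\bar\alpha}}H^{0,*}(M,E_{\bar\alpha}\otimes E_{\bar\rho}).
\]
\end{enumerate}
\end{theorem}

De Rham cohomology with arbitrary local coefficients was later determined in
\cite{Kcen}. In (2), the essential restriction is that $G$ be a complex Lie
group. For nilpotent groups it was recently removed.

\begin{theorem}[due to \cite{HST}]\label{hst}
If $G$ is nilpotent, invariant forms compute $H^{*,*}(M)$ for every
left-invariant complex structure.
\end{theorem}

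For solvable groups the known results concern special geometries. These are
semidirect products $\C^{m}\ltimes N'$ with $N'$ nilpotent \cite{Ktech};
solvmanifolds whose Mostow bundle is holomorphic \cite{CFK}, where
Theorem~\ref{hst} now supplies the required hypothesis on the fibre;
Oeljeklaus--Toma manifolds \cite{OT,KOT}; and Endo--Pajitnov manifolds
\cite{OS}. Conditional comparison results for almost abelian groups appear in
\cite{ACCM}. The natural question is whether Theorem~\ref{kasuya}~(2) has an
analogue for every left-invariant complex structure on every solvmanifold. We
show that it does apart from one arithmetic obstruction, and that this
obstruction really occurs.

\subsection{Main results}
We treat the de Rham and Dolbeault complexes together. Call a complex subalgebra
$\q\subset\g_{\C}$ \emph{elliptic} if $\q+\bar\q=\g_{\C}$. Let $V$ be a finite
dimensional $\q$-module and put $W^{j}=\bigwedge^{j}\q^{*}\otimes V$. Elements of
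$\q$ act on $C^{\infty}(M)$ as left-invariant vector fields. We write
$(C^{\infty}(M)\otimes W^{\bullet},D)$ for the cochain complex of $\q$ with values
in $C^{\infty}(M)\otimes V$, and $H^{*}(M,\q,V)$ for its cohomology.
\begin{itemize}
\item For $\q=\g_{\C}$ and $V=V_{\rho}$, this is the de Rham complex of $E_{\rho}$.
\item Let $J$ be a left-invariant complex structure and
$\q=\g^{0,1}=\{X+iJX\mid X\in\g\}$. For
$V=\bigwedge^{p}(\g_{\C}/\q)^{*}\otimes V_{\rho}$, this is the Dolbeault complex
$A^{p,*}(M,E_{\rho})$.
\end{itemize}
Let $\AG$ be the group of characters $\chi:G\to\C^{*}$ which are trivial on
$\Gamma$. They are unitary. With $V_{\chi}=\C\chi\subset C^{\infty}(M)$ we have an
inclusion of complexes
\[
\iota:\bigoplus_{\chi\in\AG}\bigwedge\q^{*}\otimes V_{\chi}\otimes V
\longrightarrow C^{\infty}(M)\otimes W^{\bullet}.
\]

The obstruction involves two subsets of the real vector space $\g^{*}$. The first
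depends only on $(G,\Gamma)$. Put $\g_{1}=\bigcap_{\chi\in\AG}\ker d\chi$. Let
$\g_{k+1}$ be the smallest ideal of $\g$ in $\g_{k}$ such that
\[
\fa_{k}=\g_{k}/\g_{k+1}
\]
is a semisimple $\g$-module. For nilpotent $G$ these ideals are
$[\g,\g]\supset[\g,[\g,\g]]\supset\cdots$. By Lemma~\ref{filt}, $\Gamma$
determines a lattice $\Lambda_{k}\subset\fa_{k}$. A form $\xi\in\fa_{k}^{*}$ is
\emph{integral} if $\xi(\Lambda_{k})\subset2\pi\Z$. We call $\ell\in\g^{*}$
\emph{resonant} if, for some $k\ge1$, it vanishes on $\g_{k+1}$ and induces on
$\fa_{k}$ a form $\xi\circ\Ad_{g}$, where $g\in G$ and $\xi$ is nonzero and
integral.

The second subset depends only on $(\g,\q,V)$. The \emph{weights} of $W^{j}$ are
the characters of $\q$ on its composition factors. Define the polytope
\[
P^{j}=\{\ell\in\g^{*}\mid -i\ell|_{\q}\text{ lies in the convex hull of the
weights of }W^{j}\}.
\]

\begin{theorem}\label{main}
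Let $\q\subset\g_{\C}$ be elliptic and $V$ a finite dimensional $\q$-module. The
map $\iota$ is injective on cohomology. If $P^{j}$ contains no resonant form,
then $\iota$ induces an isomorphism
\[
\bigoplus_{\chi\in\AG}H^{j}(\q,V_{\chi}\otimes V)\cong H^{j}(M,\q,V).
\]
\end{theorem}

Only a finite dimensional part of the left hand side is needed. Choose a Cartan
subalgebra of $\q$, and let $W^{\bullet}=\bigoplus_{\lambda}W^{\bullet}_{\lambda}$
be the decomposition into its generalized weight spaces, indexed by characters
$\lambda$ of $\q$.

\begin{corollary}\label{finite}
The space
$B^{\bullet}_{\Gamma}=\bigoplus_{\chi\in\AG}V_{\chi}\otimes W^{\bullet}_{-d\chi|_{\q}}$
is a subcomplex of dimension at most $2^{\dim\q}\dim V$. If $P^{j}$ contains no
resonant form, then $H^{j}(B^{\bullet}_{\Gamma})\cong H^{j}(M,\q,V)$.
\end{corollary}

For large classes of solvmanifolds the hypothesis holds automatically.

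\begin{corollary}\label{classes}
No $P^{j}$ contains a resonant form in the de Rham case. The same is true for the
Dolbeault complexes $A^{p,*}(M,E_{\rho})$, for all $p$ and all lattices, under any
one of the following conditions.
\begin{enumerate}
\item For $X\in J[\g,\g]$, all eigenvalues of $\ad X$ and $d\rho(X)$ are purely
imaginary.
\item $\g$ has an abelian ideal $\fm$ of codimension one, and $\rho$ is unipotent
on $\exp\fm$.
\item The nilradical $\n$ is abelian, $\g$ acts on it semisimply without the zero
weight, and $\n+J\n=\g$.
\item $\dim_{\C}M=2$ and $\rho$ is trivial.
\end{enumerate}
\end{corollary}

Condition (1) holds for every $\rho$ if $G$ is a complex Lie group. It holds if
$J\n=\n$ and $\rho|_{N}$ is unipotent. With trivial $\rho$, it holds for every $J$
if all roots of $\g$ are imaginary. Thus Theorems~\ref{kasuya} and \ref{hst} are
special cases (see Remark~\ref{recover}). Conditions (2) and (3) include the
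Endo--Pajitnov and the Oeljeklaus--Toma manifolds, respectively.

The unconditional analogue of Theorem~\ref{kasuya}~(2) is false. By
Corollary~\ref{classes}~(4), the following example has the smallest possible
dimension.

\begin{theorem}\label{counter}
There is a solvmanifold $M$ of complex dimension three, with a left-invariant
complex structure and holomorphically trivial canonical bundle, such that $\iota$
is not surjective onto $H^{1,1}(M)$. Moreover, some class in $H^{1,1}(M)$ has no
representative whose coefficients in an invariant coframe lie in a finite
dimensional space of functions stable under right translations.
\end{theorem}

For line bundles on two-step nilmanifolds, resonance is exactly the obstruction.
If $\ell\in\g^{*}$ vanishes on $[\q,\q]$, let $\C_{\ell}$ be the $\q$-module with
character $-i\ell|_{\q}$.

\begin{proposition}\label{converse}
Let $G$ be two-step nilpotent, $\q=\g^{0,1}$, and let $\ell\in\g^{*}$ vanish on
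$[\q,\q]$. Then $\iota$ is a cohomology isomorphism for $V=\C_{\ell+\eta}$ and all
closed $\eta\in\g^{*}$ if and only if $\ell$ is not resonant.
\end{proposition}

We do not claim that the hypothesis of Theorem~\ref{main} is necessary in general,
and we do not compute the additional cohomology in all resonant cases.

The proof in \cite{Kas} uses the Mostow bundle, which need not be holomorphic
here. The proof in \cite{HST} uses a polynomial biholomorphism $G\cong\C^{n}$ and
H\"ormander's estimates. We instead expand a harmonic form in Fourier series along
one layer $\fa_{k}$ at a time. On a nonzero mode, the Lie derivative along a
suitable section of $\q$ is a volume preserving real vector field plus a damping
term. Its flow moves the mode to zero inside its cohomology class. This mechanism
is in the spirit of Witten's deformation \cite{Wit}. Fourier analysis on toroidal
groups was used for related questions in \cite{FRR,OT}. The construction of
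$B_{\Gamma}^{\bullet}$ follows \cite{Kas}, and the computations with Schr\"odinger
representations in Section~\ref{examples} are of a classical kind (see \cite{Pen}).

\section{Preliminary: a rational filtration of the nilradical}
We use the following facts from \cite[Chapters I--III]{R}. The lattice $\Gamma$ is
cocompact, $G$ is unimodular, and $\Gamma\cap N$ is a lattice in $N$. The set
$\log(\Gamma\cap N)$ spans a rational form of $\n$, and a connected subgroup of $N$
meets $\Gamma$ in a lattice exactly when its Lie algebra is rational. If a closed
normal subgroup meets $\Gamma$ in a cocompact lattice, then the image of $\Gamma$
in the quotient is a lattice.

\begin{lemma}\label{filt}
Each $\g_{k}$ is a rational subspace of $\n$, and $\g_{k}=0$ for large $k$.
Moreover $[\g,\g]\subset\g_{1}$ and $[\n,\g_{k}]\subset\g_{k+1}\subset[\g,\g]$ for
$k\ge1$.
\end{lemma}

\begin{proof}
The characters of the torus $G/N\Gamma$ belong to $\AG$, so $\g_{1}\subset\n$. For
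$\chi\in\AG$, the form $d\chi$ vanishes on $[\g,\g]$ and takes values in $2\pi i\Z$
on $\log(\Gamma\cap N)$. Hence $\g_{1}$ is rational and contains $[\g,\g]$.

Suppose that $\g_{k}\neq0$ is rational, and put $Q=\g_{k}/[\n,\g_{k}]\ne0$. Since
$\n$ acts nilpotently, it acts trivially on every semisimple quotient of $\g_{k}$.
The operators $\ad X$ on $Q$ commute. Their nilpotent parts $\nu(X)$ therefore
commute and depend linearly on $X\in\g/\n$, and
\[
\g_{k+1}/[\n,\g_{k}]=\sum_{X\in\g}\nu(X)Q\subsetneq Q .
\]
As $\nu(X)$ is a polynomial in $\ad X$ without constant term,
$\g_{k+1}\subset[\g,\g]$. For $\gamma\in\Gamma$ choose $X_{\gamma}$ with
$\gamma\in\exp(X_{\gamma})N$. Then $\nu(X_{\gamma})$ is the logarithm of the
unipotent part of the rational operator $\Ad_{\gamma}$ on $Q$, so it is rational.
The $X_{\gamma}$ span $\g/\n$. Hence $\g_{k+1}$ is rational.
\end{proof}

Put $G_{k}=\exp\g_{k}$. The exponential map identifies $\fa_{k}$ with the vector
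group $G_{k}/G_{k+1}$, and the image $\Lambda_{k}$ of $\Gamma\cap G_{k}$ is a
lattice in it. Also $\Gamma G_{1}\backslash G$ is a torus with character group $\AG$.

\begin{lemma}\label{closed}
A closed form $\ell\in\g^{*}$ is not resonant.
\end{lemma}

\begin{proof}
Suppose that $\ell$ is resonant. It vanishes on $\g_{2}\subset[\g,\g]$ and is
$\Ad G$-invariant, so it induces a nonzero integral form on $\fa_{1}$. The
character $\psi$ of $G$ with $d\psi=i\ell$ is then trivial on $\Gamma\cap G_{1}$.
Thus $\psi|_{\Gamma}$ is a character of the lattice $\Gamma G_{1}/G_{1}$, and it
extends to a character $\psi'$ of the vector group $G/G_{1}$. Now
$\psi/\psi'\in\AG$ is trivial on $G_{1}$. So $\ell(\g_{1})=0$, a contradiction.
\end{proof}

Fix $k\ge1$, write $\fa=\fa_{k}$, and let $\xi\in\fa^{*}$ be nonzero and integral.
Put $\xi_{g}=\xi\circ\Ad_{g}$ and $\mathcal O=\{\xi_{g}\mid g\in G\}$. Decompose
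$\fa_{\C}=\bigoplus_{\alpha}\fa_{\alpha}$ into weight spaces of $\g$. Let
$e^{\alpha}$ be the character of $G$ with differential $\alpha$, let $\xi^{\alpha}$
be the component of $\xi$ in $\fa_{\alpha}^{*}$, and set
\[
S=\{\alpha\mid\xi^{\alpha}\ne0\},\qquad \fc=\bigcap_{\alpha\in S}\ker\alpha\subset\g .
\]
Then $\xi_{g}=\sum_{\alpha\in S}e^{\alpha}(g)\xi^{\alpha}$. The ideal $\fc$ contains
$\n$, and $\xi_{g\exp X}=\xi_{g}$ for $X\in\fc$. Fix a Euclidean norm on $\fa^{*}$.
A function on $G$ is \emph{moderate} if it is bounded by $C(1+|\xi_{g}|)^{m}$ for
some constants $C,m$.

\begin{lemma}\label{orbit}
\begin{enumerate}
\item The orbit $\mathcal O$ is closed in $\fa^{*}$.
\item There are numbers $m_{\alpha}>0$ with $\sum_{\alpha\in S}m_{\alpha}\re\alpha=0$.
\item For $\alpha\in S$, the function $1/e^{\alpha}$ is moderate.
\end{enumerate}
\end{lemma}

\begin{proof}
The forms $\xi_{\gamma}$, $\gamma\in\Gamma$, are integral, so they form a closed
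set. Since $G=\Gamma K$ with $K$ compact, (1) follows.

Let $L$ be the real span of the $\xi_{\gamma}$. The integral forms in $L$ are a
$\Gamma$-stable lattice of $L$, so each $\gamma$ acts on $L$ with determinant
$\pm1$. Divide $S$ into classes $C$ according to the restriction
$e^{\alpha}|_{\Gamma}$. By linear independence of characters, the sums
$\sum_{\alpha\in C}\xi^{\alpha}$ form a basis of $L_{\C}$, consisting of
eigenvectors for $\Gamma$. With $m_{\alpha}=1/|C|$ for $\alpha\in C$, we obtain
$\prod_{\alpha\in S}|e^{\alpha}|^{m_{\alpha}}=1$ on $\Gamma$. By cocompactness this
holds on $G$, which is (2). Each $e^{\beta}$, $\beta\in S$, is moderate, so the same
identity gives (3).
\end{proof}

\section{Proof of Theorem \ref{main}}
\subsection{Fourier coefficients of harmonic forms}
Fix a Hermitian inner product on each $W^{j}$ and a Haar measure on $G$. The symbol
of $D$ at a real covector $\eta\neq0$ is exterior multiplication by
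$\eta|_{\q}\neq0$, so the complex is elliptic. By Hodge theory, $H^{j}(M,\q,V)$ is
isomorphic to the finite dimensional space of \emph{harmonic forms}, that is,
solutions of $Du=D^{*}u=0$. We regard forms as maps $G\to W^{\bullet}$. Since $G$ is
unimodular, both $D$ and $D^{*}$ are left-invariant differential operators on $G$.

Until Section~\ref{conclusion}, $u:G\to W^{j}$ is a harmonic form on $M$ which is
invariant under left translation by $G_{k+1}$. For integral $\xi\in\fa^{*}$ put
\[
u_{\xi}(g)=\int_{\fa/\Lambda_{k}}e^{-i\xi(v)}\,u(\exp(v)g)\,dv ,
\]
where $dv$ has total mass one. Left-invariant operators commute with this
construction, so $Du_{\xi}=D^{*}u_{\xi}=0$. A change of variables gives
$u_{\xi}(\gamma g)=u_{\xi_{\gamma}}(g)$ for $\gamma\in\Gamma$.

Fix $\xi\neq0$ and let $\Gamma_{\xi}$ be its stabilizer in $\Gamma$. Let $\mathcal E$
be the space of smooth maps $\phi:G\to W^{\bullet}$ with
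\[
\phi(\gamma g)=\phi(g)\quad(\gamma\in\Gamma_{\xi}),\qquad
\phi(\exp(A)g)=e^{i\xi(A)}\phi(g)\quad(A\in\g_{k}).
\]
Then $u_{\xi}\in\mathcal E$, and $D$ preserves $\mathcal E$. Since
$g\exp(tA)=\exp(t\Ad_{g}A)g$, the left-invariant vector field $A\in\g_{k}$ acts on
$\mathcal E$ by
\begin{equation}\label{mult}
(A\phi)(g)=i\xi_{g}(A)\,\phi(g).
\end{equation}

\begin{lemma}\label{decay}
For every $m$, the function $(1+|\xi_{g}|)^{m}u_{\xi}$ is square integrable on
$\Gamma_{\xi}\backslash G$.
\end{lemma}

\begin{proof}
Let $F$ be a relatively compact fundamental domain for $\Gamma$. By Bessel's
inequality,
\[
\int_{\Gamma_{\xi}\backslash G}|u_{\xi}|^{2}
=\int_{F}\sum_{\gamma\in\Gamma_{\xi}\backslash\Gamma}|u_{\xi_{\gamma}}|^{2}
\le\operatorname{vol}(F)\sup|u|^{2}.
\]
Apply the same estimate to $A_{1}\cdots A_{m}u$ with $A_{1},\dots,A_{m}\in\g_{k}$,
and use \eqref{mult}.
\end{proof}

\subsection{A homotopy formula}
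For $Y=X+iA$ with $X,A\in\g$ we write $\re Y=X$ and $\im Y=A$. Ellipticity says that
$\im:\q\to\g$ is surjective. Consider the real Lie algebra
\[
\s=\q\cap(\g+i\g_{k}),
\]
its subspace $\s_{0}=\{Y\in\s\mid\re Y\in\fc\}$, and the surjective linear map
\[
\kappa:\s\to\fa,\qquad \kappa(Y)=\im Y\bmod\g_{k+1}.
\]

\begin{lemma}\label{homotopy}
Suppose that there is a smooth map $Y:G\to\s_{0}$ such that
\begin{enumerate}
\item[(a)] $Y(g)$ depends only on $\xi_{g}$;
\item[(b)] $Y$ and its first left-invariant derivatives are moderate;
\item[(c)] $\re\lambda(Y(g))-\xi_{g}(\kappa(Y(g)))\le-1$ for all $g\in G$ and all
weights $\lambda$ of $W^{j}$.
\end{enumerate}
Then $u_{\xi}=0$.
\end{lemma}

\begin{proof}
Write $Y=\sum f_{\nu}Y_{\nu}$ in a real basis of $\s_{0}$, and let $X$ be the real
vector field $\sum f_{\nu}\re Y_{\nu}$. By (a), the contraction
$i_{Y}=\sum f_{\nu}i_{Y_{\nu}}$ preserves $\mathcal E$. Let $\tau$ be the
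representation of $\q$ on $W^{\bullet}$. Cartan's formula and \eqref{mult} give, on
$\mathcal E$,
\begin{equation}\label{cartan}
Di_{Y}+i_{Y}D=X+B,\qquad
B(g)=\tau(Y(g))-\xi_{g}(\kappa(Y(g)))+\sum_{\nu}(df_{\nu}|_{\q})\wedge i_{Y_{\nu}} .
\end{equation}
The endomorphism $B(g)$ of $W^{\bullet}$ is moderate and depends only on $\xi_{g}$.

We first estimate $e^{tB}$. The ideal $\q_{0}=\q\cap\fc_{\C}$ of $\q$ contains the
$Y_{\nu}$, and the $df_{\nu}$ vanish on it. Filter $W^{\bullet}$ by the number of
exterior factors which annihilate $\q_{0}$. The operators $\tau(Y(g))$ and
$i_{Y_{\nu}}$ preserve this filtration, and multiplication by $df_{\nu}|_{\q}$
raises it. So the last sum in \eqref{cartan} does not affect the eigenvalues of
$B(g)$. By (c), the eigenvalues on $W^{j}$ have real part at most $-1$. In a suitable
orthonormal basis of $W^{j}$, $B(g)$ is the sum of a diagonal matrix and a strictly
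triangular matrix of norm at most $2\|B(g)\|$. The Duhamel expansion with respect to
the latter terminates, and it gives
\begin{equation}\label{expbound}
\|e^{tB(g)}|_{W^{j}}\|\le e^{-t}(1+2t\|B(g)\|)^{\dim W^{j}}\qquad(t\ge0).
\end{equation}

Since $X(g)\in\fc$, the function $\xi_{g}$ is constant along $X$. Hence $X$ has the
complete flow $\Phi_{t}(g)=g\exp(t\re Y(g))$, and $B$ is constant along it. The flow
commutes with left translation by $\Gamma_{\xi}$ and by $G_{k}$. It preserves the
Haar measure, because $G$ is unimodular and $(\re Y_{\nu})f_{\nu}=0$. Put
\[
w_{t}(g)=e^{tB(g)}u_{\xi}(\Phi_{t}(g)).
\]
Then $w_{t}\in\mathcal E$, $w_{0}=u_{\xi}$ and $\partial_{t}w_{t}=(X+B)w_{t}$. By
\eqref{cartan}, $D$ commutes with $X+B$ on $\mathcal E$, so $Dw_{t}$ solves the same
equation with initial value zero. Along each trajectory of $X$ this is a linear
ordinary differential equation. Hence $Dw_{t}=0$, and
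\[
w_{t}-u_{\xi}=Dv_{t},\qquad v_{t}=\int_{0}^{t}i_{Y}w_{s}\,ds .
\]
By \eqref{expbound}, Lemma~\ref{decay} and the invariance of the measure, $w_{t}$ and
$v_{t}$ are square integrable on $\Gamma_{\xi}\backslash G$, and
$\|w_{t}\|_{L^{2}}\to0$ as $t\to\infty$.

A left-invariant metric on $\Gamma_{\xi}\backslash G$ is complete. So there are
compactly supported smooth functions $0\le h_{a}\le1$ with $h_{a}\to1$ pointwise and
$\sup|dh_{a}|\to0$. As $D^{*}u_{\xi}=0$, we have
$\langle D(h_{a}v_{t}),u_{\xi}\rangle=0$, and in the limit
$\langle Dv_{t},u_{\xi}\rangle=0$. Therefore
$\|u_{\xi}\|^{2}=\langle w_{t},u_{\xi}\rangle\to0$.
\end{proof}

\subsection{Choice of the vector field}
There are two cases, according to whether $\s_{0}=\s$. In the first one the lattice
forces vanishing with no hypothesis at all. Put $\fd=\kappa([\s,\s])\subset\fa$.

\begin{lemma}\label{alternative}
If $\s_{0}\ne\s$, then $\fa_{\alpha}\subset\fd_{\C}$ for some $\alpha\in S$.
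\end{lemma}

\begin{proof}
Let $\s$ act on $\fa$ by $Y\cdot v=[\re Y,v]$. These operators are semisimple, they
commute, and they vanish for $Y\in[\s,\s]$. Taking the imaginary part of a bracket,
we find
\[
\kappa([Y,Y'])=Y\cdot\kappa(Y')-Y'\cdot\kappa(Y).
\]
With $Y'\in[\s,\s]$ this shows that $\fd$ is $\s$-stable. For a weight
$\beta:\s\to\C$ of $(\fa/\fd)_{\C}$, let $\kappa_{\beta}$ be the corresponding
component of $\kappa\bmod\fd$. The same identity gives
\[
\beta(Y)\kappa_{\beta}(Y')=\beta(Y')\kappa_{\beta}(Y).
\]
So for $\beta\ne0$ there is a vector $v_{\beta}$ with
$\kappa_{\beta}(Y)=\beta(Y)v_{\beta}$. We have $v_{\beta}\neq0$ because $\kappa$ is
surjective, and $v_{\bar\beta}=\overline{v_{\beta}}$. Choose $Y_{0}\in\s$ with
$\kappa(Y_{0})\equiv\sum_{\beta\ne0}v_{\beta}$ modulo $\fd$. Then $\beta(Y_{0})=1$ for
every nonzero weight $\beta$ of $(\fa/\fd)_{\C}$.

Suppose that no $\fa_{\alpha}$ with $\alpha\in S$ lies in $\fd_{\C}$. Then for each
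$\alpha\in S$ the function $Y\mapsto\alpha(\re Y)$ is a weight of $(\fa/\fd)_{\C}$.
At least one of these weights is nonzero, since $\s_{0}\neq\s$. Thus all the numbers
$\alpha(\re Y_{0})$, $\alpha\in S$, are $0$ or $1$, and at least one is $1$. This
contradicts Lemma~\ref{orbit}~(2).
\end{proof}

\begin{proposition}\label{mode}
If $P^{j}$ contains no resonant form, then $u_{\xi}=0$.
\end{proposition}

\begin{proof}
\emph{Case 1: $\s_{0}\ne\s$.} Take $\alpha$ as in Lemma~\ref{alternative}, and
$E\in\fa_{\alpha}$ with $\xi(E)=1$. Choose a linear right inverse
$\sigma:\fd\to[\s,\s]$ of $\kappa$ and put
\[
Y(g)=\sigma\Bigl(\re\frac{E}{\xi_{g}(E)}\Bigr),\qquad\text{where }
\xi_{g}(E)=e^{\alpha}(g).
\]
We have $[\s,\s]\subset\s_{0}$ because $[\g,\g]\subset\fc$. Condition (a) of
Lemma~\ref{homotopy} is clear, and (b) follows from Lemma~\ref{orbit}~(3). All
characters of $\q$ vanish on $[\s,\s]$, and $\xi_{g}(\kappa(Y(g)))=1$. So (c) holds.

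\emph{Case 2: $\s_{0}=\s$.} Let $\Pi$ be the convex hull of the weights of $W^{j}$.
We claim that for $\eta\in\mathcal O$ the form $\eta\circ\kappa\in\s^{*}$ is not in
the compact convex set $\{\re\lambda|_{\s}\mid\lambda\in\Pi\}$. Suppose that
$\eta\circ\kappa=\re\lambda|_{\s}$. Then $\re\lambda$ vanishes on $\q\cap\g$, which is
the kernel of $\im:\q\to\g$. So $\re\lambda=\ell\circ\im$ for some $\ell\in\g^{*}$.
The complex linear forms $\lambda$ and $-i\ell|_{\q}$ have the same real part, so
they are equal and $\ell\in P^{j}$. But $\ell$ vanishes on $\g_{k+1}$ and induces
$\eta$ on $\fa$, so it is resonant. This proves the claim.

By separation, for each $\eta\in\mathcal O$ there is $Y\in\s$ with
\begin{equation}\label{sep}
\re\lambda(Y)-\eta(\kappa(Y))<-1\qquad\text{for all }\lambda\in\Pi .
\end{equation}
This condition is open in $\eta$ and convex in $Y$. Choose a linear map
$\sigma:\fa^{*}\to\s$ with $\eta(\kappa(\sigma\eta))=|\eta|^{2}$. There is $R$ such
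that $Y=\sigma\eta$ satisfies \eqref{sep} whenever $|\eta|>R$. The set
$\mathcal O\cap\{|\eta|\le R\}$ is compact by Lemma~\ref{orbit}~(1). Cover it by
finitely many bounded open sets, on each of which one constant $Y$ satisfies
\eqref{sep}. A partition of unity now gives a smooth map $\mathcal Y:\fa^{*}\to\s$
which equals $\sigma$ outside a compact set and satisfies \eqref{sep} on
$\mathcal O$. Lemma~\ref{homotopy} applies to $Y(g)=\mathcal Y(\xi_{g})$.
\end{proof}

\subsection{Proof of the theorem}\label{conclusion}
For $\chi\in\AG$, the orthogonal projection $C^{\infty}(M)\to V_{\chi}$ commutes with
$\g_{\C}$, and hence with $D$ and $D^{*}$. If a form in the image of $\iota$ is exact,
applying finitely many of these projections to a primitive gives a primitive in the
image of $\iota$. So $\iota$ is injective on cohomology.

Suppose that $P^{j}$ contains no resonant form, and let $u$ be harmonic of degree
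$j$. For large $k$ the group $G_{k+1}$ is trivial. If $u$ is $G_{k+1}$-invariant, then
by Proposition~\ref{mode} all its nonzero Fourier modes along $\fa_{k}$ vanish, so $u$
is $G_{k}$-invariant. By descending induction, $u$ is a function on the torus
$\Gamma G_{1}\backslash G$. The terms of its Fourier series lie in the spaces
$V_{\chi}\otimes W^{j}$. They are harmonic and mutually orthogonal, so only finitely
many are nonzero. Hence $u$ is in the image of $\iota$. \qed

\section{Construction of the finite cochain complex}
\begin{proof}[Proof of Corollary \ref{finite}]
Let $\mathfrak h$ be the chosen Cartan subalgebra of $\q$. It is nilpotent and
$\q=\mathfrak h+[\q,\q]$, so a character of $\q$ is determined by its restriction to
$\mathfrak h$. By Cartan's formula, $\mathfrak h$ acts on the complex
$V_{\chi}\otimes W^{\bullet}$ by null-homotopic cochain maps. Its generalized weight
spaces $V_{\chi}\otimes W^{\bullet}_{\lambda}$ are therefore direct summands as
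complexes. If $\lambda+d\chi|_{\q}\neq0$, some element of $\mathfrak h$ acts invertibly
on such a summand, which is then acyclic. So $B_{\Gamma}^{\bullet}$ has the same
cohomology as the source of $\iota$, and Theorem~\ref{main} applies. Finally $d\chi$ is
imaginary and $\q+\bar\q=\g_{\C}$, so $d\chi|_{\q}$ determines $\chi$. Hence
$\dim B_{\Gamma}^{\bullet}\le\dim W^{\bullet}$.
\end{proof}

\begin{remark}\label{recover}
In the setting of Theorem~\ref{kasuya}, all weights vanish on $\q\cap\n_{\C}$, so only
characters $\chi$ of $G/N$ contribute. Applying Theorem~\ref{main} to one line bundle in
each isomorphism class, tensored with $E_{\rho}$ or $E_{\bar\rho}$, and summing gives
Theorem~\ref{kasuya}. If $G$ is nilpotent and $\rho$ is trivial, all weights are zero and
only $\chi=1$ contributes. This gives Theorem~\ref{hst}. In that case
Lemma~\ref{homotopy} is needed only for constant $Y$, so the proof is very short.
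\end{remark}

\begin{remark}
Take the Dolbeault complexes with trivial $\rho$, and suppose that there is no resonance
in any bidegree. Let $\Sigma\subset\AG$ consist of the characters which occur in the
complexes $B_{\Gamma}^{\bullet}$ and their inverses. The finite dimensional double complex
$\bigoplus_{\chi\in\Sigma}V_{\chi}\otimes\bigwedge\g_{\C}^{*}$ is stable under conjugation,
so its inclusion in $A^{*,*}(M)$ is an isomorphism on both $\bar\partial$- and
$\partial$-cohomology. Such a map of bounded double complexes also induces isomorphisms on
Bott--Chern and Aeppli cohomology \cite{Ste}.
\end{remark}

\section{Proof of Corollary \ref{classes}}
In the de Rham case every $\ell\in P^{j}$ is closed, and Lemma~\ref{closed} applies.

Now let $\q=\g^{0,1}$. Each weight of $W^{j}$ is the restriction to $\q$ of a weight of
$d\rho$ minus a sum of roots of $\g$. If $\theta,\theta'\in\g^{*}$, evaluation on $X+iJX$
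shows that
\begin{equation}\label{ell}
(\theta+i\theta')|_{\q}=-i\ell|_{\q}\quad\Longleftrightarrow\quad
\ell=-\theta\circ J-\theta'.
\end{equation}
Thus every $\ell\in P^{j}$ has this form, where $\theta+i\theta'$ is a real linear
combination of roots and of weights of $d\rho$. In particular $\theta$ and $\theta'$ are
closed. We also need the following constraint.

\begin{lemma}\label{fixed}
Suppose that $\ell\in P^{j}$ vanishes on $\g_{k+1}$ and induces $\xi_{g}$ on $\fa_{k}$,
with $\xi$ nonzero and integral. Then $J\g_{k}\subset\fc$.
\end{lemma}

\begin{proof}
The real form $\ell$ vanishes on $[\q,\q]$, so $\xi_{g}$ vanishes on $\fd$. But $\xi_{g}$
is nonzero on $\fa_{\alpha}$ for every $\alpha\in S$. By Lemma~\ref{alternative},
$\s_{0}=\s$. Since $\re\s=J\g_{k}$, the claim follows.
\end{proof}

\emph{Condition (1).} In \eqref{ell}, $\theta$ vanishes on $J[\g,\g]$. So $\ell$ is closed,
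and Lemma~\ref{closed} applies.

\emph{Condition (2).} Let $\theta_{0}\in\g^{*}$ have kernel $\fm$. All roots and all
weights of $d\rho$ are multiples of $\theta_{0}$. By \eqref{ell}, each $\ell\in P^{j}$
vanishes on $\fm'=\fm\cap J\fm$. The space $\q\cap\fm_{\C}$ is normalized by $\q$ and
centralized by $\fm_{\C}$, and $\q+\fm_{\C}=\g_{\C}$. So it is an ideal of $\g_{\C}$, and
therefore $\fm'$ is an ideal of $\g$. The algebra $\g$ acts on the line $\fm/\fm'$ by
$a\theta_{0}$ for some $a\in\R$. If $a=0$, then $[\g,\g]\subset\fm'$ and $\ell$ is closed.
If $a\ne0$, then $\g_{1}\subset\n=\fm$. A resonance would give $S=\{a\theta_{0}\}$,
contrary to Lemma~\ref{orbit}~(2).

\emph{Condition (3).} Here $\g_{1}=\n$ and $\g_{2}=0$. By Lemma~\ref{fixed}, a resonance
would give $\fc\supset\n+J\n=\g$. Then $0$ would be a weight of $\n$.

\emph{Condition (4).} By (1) we may assume that some root has nonzero real part. If
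$\dim\n\le2$, then $\n$ is abelian and $\g/\n$ embeds in $\mathfrak{sl}(\n)$ as an abelian
subalgebra. This is impossible since $\dim\g/\n\ge2$. So $\dim\n=3$, and by (2) we may
assume that $\n$ is the Heisenberg algebra, with centre $\R Z$. By unimodularity, any
$T\notin\n$ commutes with $Z$ and acts on $\n/\R Z$ with real eigenvalues $\pm a\neq0$.
Thus $\g_{1}=\n$ and $\g_{2}=\R Z$.

Let $\ell\in P^{j}$ and suppose that $\ell(Z)\neq0$. The form $\ell([\cdot,\cdot])$ is
$J$-invariant, because $\ell([\q,\q])=0$. Its kernel is therefore a $J$-invariant plane
$\fr=\langle T,Z\rangle$ with $T\notin\n$. The element $T+iJT\in\q$ is congruent modulo
$\C Z$ to a nonzero multiple of $T$, so $\ad T$ preserves $\q$. The image of $\q$ in
$(\g/\fr)_{\C}$ is then an eigenline of $\ad T$, hence real. This contradicts
$\q+\bar\q=\g_{\C}$.

So $\ell(Z)=0$, and a resonance could occur only for $k=1$. Since $\dim\n$ is odd,
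$\n+J\n=\g$. Lemma~\ref{fixed} would give $\fc=\g$, whereas $0$ is not a weight of
$\fa_{1}$. \qed

\section{Examples}\label{examples}
We use standard facts on unitary representations; see \cite{CG} for the nilpotent case. The
space $L^{2}(M)$ is a Hilbert direct sum of irreducible representations, and its smooth
vectors are $C^{\infty}(M)$. Let $\pi\subset L^{2}(M)$ be irreducible and infinite
dimensional, with space of smooth vectors $\pi^{\infty}$. The orthogonal projection onto
$\pi$ makes $\pi^{\infty}$ a direct summand of the $\g$-module $C^{\infty}(M)$, and it kills
every finite dimensional subspace stable under right translations. Hence:

\smallskip
\noindent$(\ast)$ $H^{j}(\q,\pi^{\infty}\otimes V)$ is a direct summand of $H^{j}(M,\q,V)$.
None of its nonzero classes has a representative with coefficients in a finite dimensional
space stable under right translations.

\subsection{A threefold: proof of Theorem \ref{counter}}
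Let $\g$ have basis $T,Z,X_{1},X_{2},Y_{1},Y_{2}$ with nonzero brackets
\[
[T,X_{a}]=X_{a},\qquad[T,Y_{a}]=-Y_{a},\qquad[X_{a},Y_{a}]=Z\qquad(a=1,2).
\]
Its nilradical is the five dimensional Heisenberg algebra. Define $J$ by $JT=Z$,
$JX_{1}=X_{2}$ and $JY_{1}=Y_{2}$. Then $\q$ has the basis
\[
H=T+iZ,\qquad U_{1}=X_{1}+iX_{2},\qquad U_{2}=Y_{1}+iY_{2}.
\]
We have $[H,U_{1}]=U_{1}$, $[H,U_{2}]=-U_{2}$ and $[U_{1},U_{2}]=0$, so $J$ is integrable.
Let $L_{m}$ be the one dimensional $\q$-module on which $H$ acts by $m$. The composition
factors of $(\g_{\C}/\q)^{*}$ are $L_{-1}$, $L_{0}$ and $L_{1}$. In particular the invariant
$(3,0)$-forms are holomorphic. (Six dimensional solvmanifolds with this property are
classified in \cite{FOU}.)

Choose $t_{0}>0$ with $e^{t_{0}}+e^{-t_{0}}=3$. The matrix
$\operatorname{diag}(e^{t_{0}},e^{-t_{0}})$ is conjugate to an element of $SL(2,\Z)$. So for
any $\nu>0$ it preserves a lattice $\Delta\subset\R^{2}$ of covolume $\nu$. The set
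\[
\Gamma_{N}=\exp\Bigl\{\sum_{a=1}^{2}(x_{a}X_{a}+y_{a}Y_{a})+zZ\ \Bigm|\
(x_{a},y_{a})\in\Delta,\ z\in\tfrac{\nu}{2}\Z\Bigr\}
\]
is a lattice in $N$. For $s\in\R$, the group $\Gamma_{s}$ generated by $\Gamma_{N}$ and
$\exp(t_{0}(T+sZ))$ is a lattice in $G$. We take $\nu=4\pi$.

For $\tau\in\R$, define a unitary representation $\pi_{\tau}$ of $G$ on $L^{2}(\R^{2})$ by
\[
X_{a}=\partial_{a},\qquad Y_{a}=ix_{a},\qquad Z=i,\qquad
T=-x_{1}\partial_{1}-x_{2}\partial_{2}-1+i\tau .
\]
Its smooth vectors form the Schwartz space $\mathcal S$. By the Stone--von Neumann theorem,
an irreducible unitary representation of $G$ in which $Z$ acts by $i$ is the tensor product
of $\pi_{0}$ with a character of $G/N$. So it is some $\pi_{\tau}$.

The circle $\exp(\R Z)/\exp(2\pi\Z Z)$ acts freely on $\Gamma_{0}\backslash G$, so $Z$ has the
eigenvalue $i$ on $L^{2}(\Gamma_{0}\backslash G)$. Hence this space contains some
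$\pi_{\tau}$. The automorphism of $G$ which fixes $\n$ and sends $T$ to $T+sZ$ carries
$\Gamma_{0}$ to $\Gamma_{s}$ and $\pi_{\tau}$ to $\pi_{\tau-s}$. Therefore $\pi_{0}$ occurs in
$L^{2}(M)$ for $M=\Gamma_{\tau}\backslash G$.

\begin{lemma}\label{schwartz}
For the action $\pi_{0}$, the space $H^{j}(\q,\mathcal S\otimes L_{m})$ is one dimensional if
$m=1$ and $j\in\{1,2\}$, and is zero otherwise.
\end{lemma}

\begin{proof}
With $w=x_{1}+ix_{2}$ we have
\[
U_{1}=2\partial_{\bar w},\qquad U_{2}=iw,\qquad H=-x_{1}\partial_{1}-x_{2}\partial_{2}-2 .
\]
Multiplication by $w$ is injective on $\mathcal S$. Taylor expansion at $0$ identifies its
cokernel with $\C[[\bar w]]$, by Borel's lemma and because functions flat at $0$ are divisible
by $w$. On $\C[[\bar w]]$ the operator $\partial_{\bar w}$ is surjective with kernel $\C$. So
for the abelian ideal $\q'=\langle U_{1},U_{2}\rangle$, the cohomology $H^{*}(\q',\mathcal S)$
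is concentrated in degree one, and $\phi\mapsto\phi(U_{2})(0)$ identifies it with $\C$. From
\[
(H\phi)(U_{2})=H(\phi(U_{2}))-\phi([H,U_{2}])=(H+1)(\phi(U_{2}))
\]
we see that $H$ acts on it by $-1$. Thus $H$ acts on $H^{1}(\q',\mathcal S\otimes L_{m})$ by
$m-1$, and the Hochschild--Serre sequence for $\q'\subset\q$ gives the result.
\end{proof}

Of the three composition factors of $(\g_{\C}/\q)^{*}$, exactly one contributes by
Lemma~\ref{schwartz}. The long exact sequences give
\[
H^{1}\bigl(\q,\mathcal S\otimes(\g_{\C}/\q)^{*}\bigr)\cong\C ,
\]
and Theorem~\ref{counter} follows from $(\ast)$. \qed

\begin{remark}
Here $\g_{2}=\R Z$, and every $P^{j}$ lies in the segment $[-2,2]Z^{*}$. The resonant multiples
of $Z^{*}$ are the nonzero elements of $(4\pi/\nu)\Z Z^{*}$. So for the same $(G,J)$,
Theorem~\ref{main} applies in all bidegrees when $\nu<2\pi$.
\end{remark}

\subsection{Two-step nilmanifolds: proof of Proposition \ref{converse}}
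Here $\g_{1}=[\g,\g]$ is central and $\g_{2}=0$. So $\ell$ is resonant exactly when
$\ell|_{\g_{1}}$ is nonzero and integral, and this is unchanged by adding a closed form. For
$V=\C_{\ell+\eta}$ we have $P^{j}\subset\{\ell+\eta\}$. Thus one implication follows from
Theorem~\ref{main}.

Suppose that $\ell$ is resonant. The torus $G_{1}/(\Gamma\cap G_{1})$ acts freely on $M$, so
$L^{2}(M)$ contains an irreducible $\pi$ on which $\g_{1}$ acts by $i\ell$. The form
$\omega=\ell([\cdot,\cdot])$ is nonzero and $J$-invariant. Its kernel $\fr\supset\g_{1}$ is a
$J$-invariant ideal, which acts on $\pi$ by scalars. After adding a closed form to $\ell$, we may
assume that $\fr$ acts by $i\ell$.

The operators $\pi(X)-i\ell(X)$ then depend only on $X\in\g/\fr$ and satisfy the canonical
commutation relations for $\omega$. So $\pi$ is a Schr\"odinger representation, with
$\pi^{\infty}=\mathcal S(\R^{r})$ and $2r=\dim\g/\fr>0$. Put $\q_{0}=\q\cap\fr_{\C}$. It acts
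trivially on $\pi^{\infty}\otimes\C_{\ell}$. Diagonalize the nondegenerate Hermitian form
$i\omega(Y,\overline{Y'})$ on $\q/\q_{0}$. In a suitable realization of $\pi$, a basis of the
abelian algebra $\q/\q_{0}$ then acts on $\pi^{\infty}\otimes\C_{\ell}$ by operators
$\partial_{a}\pm x_{a}$, $1\le a\le r$. On $\mathcal S(\R)$, the operator $\partial+x$ is
surjective with one dimensional kernel, and $\partial-x$ is injective with one dimensional
cokernel. Hence $H^{*}(\q/\q_{0},\pi^{\infty}\otimes\C_{\ell})$ is one dimensional and is
concentrated in a single degree $s$.

The $\q/\q_{0}$-modules $H^{b}(\q_{0})$ have only trivial composition factors. So the
Hochschild--Serre spectral sequence
\[
E_{2}^{a,b}=H^{a}\bigl(\q/\q_{0},\ \pi^{\infty}\otimes\C_{\ell}\otimes H^{b}(\q_{0})\bigr)
\]
is concentrated in the column $a=s$, and $H^{s}(\q,\pi^{\infty}\otimes\C_{\ell})\cong\C$. By
$(\ast)$, $\iota$ is not surjective in degree $s$. \qed

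\end{document}
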